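\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\M}{\mathcal{M}}

\begin{document}
\title[A sharp criterion for isoparametric hypersurfaces]{A sharp curvature criterion for isoparametric hypersurfaces in Minkowski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study local isoparametric hypersurfaces of smooth Minkowski norms by means of the Cartan curvature $\tQ$ of the three-dimensional quotient norms. If $\tQ<1$, they are open parts of hyperplanes, Minkowski hyperspheres or $F^*$-Minkowski cylinders. This inequality is necessary and sufficient for the classification to hold on a $C^4$-neighbourhood of the norm. If $\tQ\le1$, they are cylinders over weighted Minkowski sums of submanifolds, and arbitrary principal curvatures can occur. The second bound is also optimal: every isoparametric hypersurface of a round sphere projects locally to an isoparametric hypersurface of a norm with $\tQ<1+\varepsilon$.
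\end{abstract}

\section{\textbf{Introduction}}

By a theorem of Segre \cite{Se}, a connected hypersurface of Euclidean space with constant principal curvatures is an open part of a hyperplane, a sphere or a spherical cylinder. The theorem is local. In round spheres there are many more examples, beginning with those of Cartan \cite{Ca} (see \cite{CR}).

He, Yin and Shen \cite{HYS} introduced isoparametric hypersurfaces in Finsler geometry. In a Minkowski space $(V,F)$ with the $BH$- or $HT$-volume form, a hypersurface with unit normal $\n$ is locally a level set of an isoparametric function if and only if its principal curvatures are constant (\cite[Theorem 1.1]{HYS}, \cite[Theorem 2.1]{HDY}). We take the latter property as the definition of \emph{isoparametric}. We call a hypersurface \emph{standard} if it is an open part of a hyperplane, a (reverse) Minkowski hypersphere or a (reverse) $F^*$-Minkowski cylinder. We say that $F$ has the \emph{Segre property} if all its connected isoparametric hypersurfaces are standard.

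Theorem 1.3 of \cite{HYS} states that Randers norms have the Segre property. Its proof uses the Cartan tensor $C$, the tensor $\mathcal C=\partial C/\partial y$, and the \emph{Cartan curvature}
$$Q_y(X,Y)=4\sum_{i=1}^n C_y(X,X,e_i)C_y(Y,Y,e_i)-2\,\mathcal C_y(X,X,Y,Y).$$
Here $F(y)=1$ and $e_1=X,\ e_2=Y,\ldots,e_n=y$ is a $g_y$-orthonormal basis. The proof works whenever $Q\ne1$, $Q$ depends only on $y$, and $C_y$ vanishes on orthogonal triples (\cite[Section 5]{HYS}).

For a general norm, Ge and Ma \cite{GM} proved that \emph{complete} isoparametric hypersurfaces are standard. The focal submanifold method of \cite{HCYR} also needs global information, as is pointed out in \cite{CH}. Locally the classification can fail. Palmer found a norm for which a piece of a helicoid has principal curvatures $\pm1$, and cylinders over it have three distinct principal curvatures (see \cite{GM} and \cite[Section 4.1]{CH}).

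This paper determines where the local classification begins to fail, and what replaces it there. Throughout, $n=\dim V\ge3$ and $F$ is smooth and strongly convex, but need not be reversible or analytic. With the basis as above, put
\begin{equation}\label{tQ}
\tQ_y(X,Y)=Q_y(X,Y)+8\sum_{c=3}^{n-1}C_y(X,Y,e_c)^2 .
\end{equation}
We shall see that $\tQ$ is the Cartan curvature of a three-dimensional quotient of $(V,F)$. A condition on $\tQ_y$ is meant for all such pairs $X,Y$, and a condition on $\tQ$ for all $y$ as well.

\begin{thm}\label{A}
Let $N$ be a connected isoparametric hypersurface in a Minkowski space. If $\tQ_{\n(q)}<1$ at one point $q\in N$, then $N$ is standard.
\end{thm}

\begin{thm}\label{B}
For a Minkowski norm $F$ the following are equivalent:
\begin{enumerate}
\item $\tQ$ never takes the value $1$;
\item $\tQ<1$;
\item every norm in some $C^4$-neighbourhood of $F$ has the Segre property.
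\end{enumerate}
On the other hand, the norms without the Segre property are $C^3$-dense.
\end{thm}

Under the assumptions of \cite{HYS} recalled above, $\tQ=Q\neq1$. Theorem \ref{B} thus removes both of the identities imposed there, and shows that the remaining inequality is optimal. In particular the classification for Randers norms persists under all $C^4$-small perturbations.

Next we describe the hypersurfaces that appear at the threshold. For a subspace $U\subset V$, let $\pi:V\to V/U$ be the projection and let $\Sigma_U$ be the indicatrix of the quotient norm.

\begin{defn}
Let $P_1,\ldots,P_\ell\subset V/U$ be submanifolds of positive dimension such that addition maps $P_1\times\cdots\times P_\ell$ diffeomorphically onto an open part of $\Sigma_U$. Let $r_1,\ldots,r_\ell$ be distinct nonzero numbers. Consider
\begin{equation}\label{trans}
\pi^{-1}(r_1P_1+\cdots+r_\ell P_\ell),
\end{equation}
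with the normal given by $\pi\n=\sum y_i$ over the point $\sum r_iy_i$, $y_i\in P_i$. A hypersurface is of \emph{translation type} if it is locally a translate of an open part of some hypersurface \eqref{trans}.
\end{defn}

The tangent spaces of $\sum r_iP_i$ and $\sum P_i$ at corresponding points coincide. Hence \eqref{trans} is isoparametric. Its principal curvatures are $-1/r_i$, with multiplicity $\dim P_i$, and $0$, with multiplicity $\dim U$. When $\dim V/U=3$ and $\ell=2$, the sum $P_1+P_2$ is a \emph{translation surface} in the classical sense.

\begin{thm}\label{C}
Let $N$ be a connected isoparametric hypersurface with $\ell\ge1$ distinct nonzero principal curvatures. If $\ell\le2$, or if $\tQ_{\n}\le1$ along $N$, then $N$ is of translation type.

Moreover, if $n=3$ or $\tQ\le1$, then $F$ has the Segre property if and only if no $\Sigma_U$ with $\dim V/U=3$ contains a translation surface.
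\end{thm}

\begin{thm}\label{D}
For every $n\ge3$ there is a Minkowski norm $F_0$ on $\R^n$ with $\max\tQ=1$ and the following properties.
\begin{enumerate}
\item Any $n-1$ real numbers are the principal curvatures of some isoparametric hypersurface in $(\R^n,F_0)$.
\item Let $Z^m\subset\mathbb S^{m+1}$, $m\le n-1$, be isoparametric with $g$ distinct principal curvatures. There are norms arbitrarily $C^\infty$-close to $F_0$ for which a cylinder over a linear image of a piece of a parallel hypersurface of $Z$ is isoparametric. This cylinder has $g$ distinct nonzero principal curvatures, with the multiplicities of $Z$. If $g\ge3$, it is not of translation type.
\end{enumerate}
\end{thm}

Cartan's hypersurface in $\mathbb S^4$ has $g=3$. So for every $n\ge4$ and $\varepsilon>0$, the first assertion of Theorem \ref{C} becomes false if $\tQ_\n\le1$ is replaced by $\tQ<1+\varepsilon$. We do not classify the remaining hypersurfaces, those with $\ell\ge3$ along which $\tQ$ exceeds $1$. By Theorem \ref{D}, such a list would have to include projections of all the spherical examples with $g\geq3$.

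Section 2 expresses $\tQ$ through the dual norm. In Section 3 we split off the zero principal curvature and derive a Cartan type formula. The classification is carried out in Section 4, Theorem \ref{B} is proved in Section 5, and Section 6 contains the examples.

\section{\textbf{Preliminaries}}

\subsection{Dual norms and quotients}
Write $h=F^*$. For $\xi\ne0$ the vector $dh(\xi)\in V$ lies on the indicatrix, and $D^2h(\xi)$ is positive semidefinite with kernel $\R\xi$. Subscripts on a function denote derivatives along constant vectors.

Let $W\subset V^*$ be a subspace with annihilator $U$, so that $W^*=V/U$. The dual of $h|_W$ is the quotient norm $F_U$. The \emph{(reverse) $F^*$-Minkowski cylinders} of \cite{HYS} are the sets $F_U(\pm\pi(x-x_0))=r$, and $U=0$ gives the (reverse) hyperspheres. These sets bound convex regions. Therefore a hypersurface with principal curvatures of both signs is not standard.

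A \emph{chart} of $W$ is an affine hyperplane $H\subset W$ not containing $0$. Functions on open subsets of $H$ correspond to positively $1$-homogeneous functions on open cones, and $h|_H$ has positive definite Hessian. We shall perturb $h$ by adding a compactly supported function on a chart of $V^*$ and extending it homogeneously. If this function is $C^k$-small, $k\ge2$, the result is the dual of a Minkowski norm $C^k$-close to $F$. This holds because the differentials of $F^2/2$ and $h^2/2$ are inverse maps.

\subsection{The Cartan curvature}
For $\xi\neq0$ and $a,b\in V^*$ with $h_{aa}=h_{bb}=1$ and $h_{ab}=0$ at $\xi$, set
$$\M_\xi(a,b)=h_{aabb}-2h_{aab}^2-2h_{abb}^2 .$$

\begin{lem}\label{dual}
Let $y=dh(\xi)$, and let $X,Y$ be the $g_y$-unit vectors in the directions of $D^2h(a,\cdot)$ and $D^2h(b,\cdot)$. Then
\begin{equation}\label{QM}
\tQ_y(X,Y)-1=h(\xi)\,\M_\xi(a,b).
\end{equation}
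\end{lem}

\begin{proof}
Homogeneity gives $D^3h(\xi,\cdot,\cdot)=-D^2h$ and $D^4h(\xi,\cdot,\cdot,\cdot)=-2D^3h$. Replacing $a$ by $a+s\xi$ therefore changes $(h_{aabb},h_{aab},h_{abb})$ into
$$(h_{aabb}-4sh_{abb}+2s^2,\ h_{aab},\ h_{abb}-s),$$
which leaves $\M$ unchanged. The same holds for $b$. Also $h\M$ is invariant under $(\xi,a,b)\mapsto(\lambda\xi,\sqrt\lambda a,\sqrt\lambda b)$. So we may assume $h(\xi)=1$ and $a(y)=b(y)=0$. Then $a$, $b$, $\xi$ are the first, second and last elements of the basis dual to $\{e_i\}$.

Put $L=F^2/2$ and $L^*=h^2/2$. Differentiating $D^2L^*\circ dL=(D^2L)^{-1}$ twice at $y$, we get $L^*_{ijk}=-L_{ijk}=-2C_{ijk}$ and
$$L^*_{1122}=-L_{1122}+\sum_iL_{11i}L_{22i}+2\sum_iL_{12i}^2=Q_y(X,Y)+8\sum_{c<n}C_{12c}^2 .$$
At $\xi$ we have $L^*_{1122}=h_{1122}+1$, and $L^*_{12c}=h_{12c}$ for $c<n$. Substitution in \eqref{tQ} gives \eqref{QM}.
\end{proof}

The right side of \eqref{QM} involves only the restriction of $h$ to $\mathrm{span}(\xi,a,b)$, and $\tQ=Q$ in dimension three. Thus $\tQ$ is the Cartan curvature of the corresponding quotient.

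\begin{rem}
A Euclidean dual norm $\alpha^*$ has $\M=-1/\alpha^*$, and $\M$ does not change when a linear function is added to $h$. The dual of a Randers norm is $h=\alpha^*+\beta^*$, so $\tQ=1-h/\alpha^*<1$. This recovers \cite[Theorem 1.3]{HYS} from Theorem \ref{A}.
\end{rem}

\begin{rem}
The proof also gives $Q-1=h_{1122}-2\sum_{c<n} h_{12c}^2$. Up to sign, this has the form of the Ma--Trudinger--Wang tensor \cite{MTW} of a translation invariant cost. No result from optimal transport is used below.
\end{rem}

\section{\textbf{Theory of hypersurfaces}}

Let $x:N\to V$ be a connected immersed hypersurface with unit conormal $\nu$, so that $h(\nu)=1$ and $\nu(dx)=0$. The unit normal is $\n=dh(\nu)$, and the shape operator is defined by $d\n=-dx\circ A$. It is diagonalizable, and its eigenvalues are the principal curvatures. For a nonzero principal curvature $k$ we call $r=-1/k$ a \emph{radius}.

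\subsection{Splitting off the zero principal curvature}

\begin{lem}\label{split}
Let $N$ be isoparametric with $\operatorname{rank}A=m\ge1$. Then $\nu(N)$ spans a subspace $W$ of dimension $m+1$. Locally $\pi x=dw(\nu)$ for a $1$-homogeneous function $w$ on an open cone of $W$. In any chart of $W$, the eigenvalues of $D^2w$ relative to $D^2h$ are the radii of $N$.

Conversely, let $w$ be such a function with constant nonzero relative eigenvalues. Then $\pi^{-1}(\operatorname{im}dw)$ is locally an isoparametric hypersurface with these radii.
\end{lem}

\begin{proof}
We have $d\n=D^2h(d\nu,\cdot)$, and $d\nu$ is tangent to $\{h=1\}$. Hence $\ker d\nu=\ker A$. Choose local coordinates $(s^1,\ldots,s^m,t)$ with $\nu=\nu(s)$. In this proof the indices $a,b$ denote derivatives in $s$. The space $W_s=\mathrm{span}(\nu,\nu_1,\ldots,\nu_m)$ has dimension $m+1$; let $U_s$ be its annihilator.

The function $\rho=\nu(x)$ satisfies $d\rho=(d\nu)(x)$. So it depends only on $s$, and
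\begin{equation}\label{env}
\nu(x)=\rho,\qquad \nu_a(x)=\rho_a,\qquad R_{ab}:=\nu_a(x_b)=\rho_{ab}-\nu_{ab}(x).
\end{equation}
By the first two equations and a dimension count, each slice $s=\mathrm{const}$ is open in an affine subspace parallel to $U_s$.

The matrix $G_{ab}=D^2h(\nu_a,\nu_b)=\nu_a(\n_b)$ is positive definite and depends only on $s$. Since $\nu_a$ annihilates $dx(\ker A)=U_s$, we have $G=-R\bar A$, where $\bar A$ is induced by $A$ on $TN/\ker A$. The eigenvalues of $G^{-1}R=-\bar A^{-1}$ are therefore the radii.

Move $x$ to $x+\tau u$ with $u\in U_s$. Then $R$ becomes $R-\tau S$, where $S_{ab}=\nu_{ab}(u)$, while $\operatorname{tr}\big((G^{-1}R)^2\big)$ stays constant. The coefficient of $\tau^2$ gives $\operatorname{tr}\big((G^{-1}S)^2\big)=0$. As $S$ is symmetric, $S=0$. Thus $\nu_{ab}\in W_s$, so $W_s$ is locally constant. It equals a fixed space $W$ because $N$ is connected.

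Now $\nu(s)$ parametrizes an open subset of $W\cap\{h=1\}$. Let $w$ be the homogeneous extension of $\rho$. Equations \eqref{env} say that $\pi x=dw(\nu)$ and $D^2w(\nu_a,\nu_b)=R_{ab}$. Both Hessians have $\nu$ in their kernels, so the relative eigenvalues can be computed in any chart.

For the converse, $dw$ immerses an open subset of $W\cap\{h=1\}$ as a hypersurface of $V/U$, with conormal $\xi$ at $dw(\xi)$. On its preimage we have $\pi x=dw(\nu)$ and $\pi\n=d(h|_W)(\nu)$. Hence $A$ vanishes along $U$ and has the eigenvalues $-1/r$ on the quotient.
\end{proof}

If $A=0$, then $N$ lies in a hyperplane. If there is exactly one radius $r$, then $D^2w=rD^2h$ on $W$, so $\pi x-r\pi\n$ is constant on $N$. Since $F_U(\pi\n)=1$, we conclude that \emph{$N$ is standard whenever it has at most one radius}.

\subsection{A Cartan type formula}
Fix a chart $H$ of $W$ and put $\varphi=h|_H$, $\psi=w|_H$ and $G=D^2\varphi$. Let $r_1<\cdots<r_\ell$ be the distinct radii. Let $E_1,\ldots,E_\ell$ be the eigendistributions of $D^2\psi$ relative to $G$. Orthogonality will refer to $G$.

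\begin{lem}\label{cartan}
At any point, for $a,a'\in E_i$ and arbitrary $z$,
\begin{equation}\label{third}
\psi_{aa'z}=r_i\varphi_{aa'z}.
\end{equation}
Let $c$ run through an orthonormal eigenbasis, with eigenvalues $r(c)$. If $a\in E_i$ and $b\in E_j$ belong to this basis and $i\ne j$, then
\begin{equation}\label{main}
\M(a,b)=2\sum_{c\ne a,b}\varphi_{abc}^2+2\sum_{c\notin E_i\cup E_j}\frac{(\psi_{abc}-r(c)\varphi_{abc})^2}{(r(c)-r_i)(r_j-r(c))}.
\end{equation}
\end{lem}

\begin{proof}
We begin with the computation familiar from constant rank theorems \cite{CF}. Let $p$ be the given point and $u=\psi-r_i\varphi$. Write $D^2u(p+tz)$ in blocks with respect to $E_i(p)\oplus E_i(p)^\perp$ as
$$\begin{pmatrix}K&L\\L^T&J\end{pmatrix}.$$
Here $L(0)=0$, and $J(0)=\operatorname{diag}(r(c)-r_i)$ is invertible. The rank of $D^2u$ is constant, so $K=LJ^{-1}L^T$. This gives $K'(0)=0$, which is \eqref{third}. It also gives $K''(0)=2L'(0)J(0)^{-1}L'(0)^T$, and for $z=b$ we obtain
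$$\psi_{aabb}-r_i\varphi_{aabb}=2\sum_{c\notin E_i}\frac{(\psi_{abc}-r_i\varphi_{abc})^2}{r(c)-r_i}.$$

Subtract the same identity with $(a,i)$ and $(b,j)$ interchanged. The left side becomes $(r_j-r_i)\varphi_{aabb}$. By \eqref{third}, each $c\in E_i\cup E_j$ contributes $2(r_j-r_i)\varphi_{abc}^2$ to the right side. For any other $c$, put $T=\varphi_{abc}$, $S=\psi_{abc}-r(c)T$, $\alpha=r(c)-r_i$ and $\beta=r(c)-r_j$. Its contribution is twice
$$\frac{(S+\alpha T)^2}{\alpha}-\frac{(S+\beta T)^2}{\beta}=(r_j-r_i)\Big(T^2-\frac{S^2}{\alpha\beta}\Big).$$
Divide by $r_j-r_i$ and move the terms $c=a$ and $c=b$ to the left.
\end{proof}

We need one more formula. Let $e$ be a section of $E_i$ and let $c\in E_j$, $j\neq i$. Differentiating $D^2(\psi-r_i\varphi)(e,\cdot)=0$ in the direction $z$ yields
\begin{equation}\label{conn}
(r_i-r_j)\,G(\partial_ze,c)=\psi_{ecz}-r_i\varphi_{ecz}.
\end{equation}
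For $z\in E_i$ the right side vanishes by \eqref{third}. So $E_i$ is integrable and its leaves are open parts of affine subspaces.

\section{\textbf{Isoparametric hypersurfaces with $\tQ\le1$}}

\subsection{The case $\tQ<1$}
\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\ell\ge2$. As in Hilbert's classical lemma, we use the extreme radii. At the point of $H$ corresponding to $q$, take unit vectors $a\in E_1$ and $b\in E_\ell$. Every denominator in \eqref{main} is positive, so $\M(a,b)\ge0$. By \eqref{QM} this contradicts $\tQ_{\n(q)}<1$. Hence $N$ has at most one radius and is standard.
\end{proof}

\subsection{Hypersurfaces of translation type}
\begin{lem}\label{sum}
Suppose that $\varphi_{abc}=\psi_{abc}=0$ whenever $a,b,c$ lie in three different eigenspaces. Then $N$ is of translation type.
\end{lem}

\begin{proof}
Let $G_i$ be the symmetric form that equals $G$ on $E_i$ and has kernel $E_i^\perp$. We compute $(\partial_zG_i)(e,e')$, where $e,e',z$ are sections of eigendistributions.

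If $e,e'\in E_i$, the result is $\varphi_{ee'z}$. If neither lies in $E_i$, it is $0$. If $e\in E_i$ and $e'\in E_j$ with $j\ne i$, then \eqref{conn} gives
$$(\partial_zG_i)(e,e')=-G(e,\partial_ze')=\frac{\psi_{ee'z}-r_j\varphi_{ee'z}}{r_i-r_j}.$$
By \eqref{third}, this is $\varphi_{ee'z}$ for $z\in E_i$ and $0$ for $z\in E_j$. For $z$ in a third eigenspace it is $0$ by hypothesis. In all cases the result is $\varphi_{ee'z}$ if at least two of $e,e',z$ lie in $E_i$, and $0$ otherwise.

Thus $\partial G_i$ is totally symmetric, and locally $G_i=D^2\varphi_i$ for some function $\varphi_i$. Let $h_i$ be the homogeneous extension of $\varphi_i$. After adding a linear function to $h_1$, we have
$$h|_W=\sum h_i,\qquad w=\sum r_ih_i+x_0$$
with $x_0\in W^*=V/U$.

The map $dh_i:H\to V/U$ has constant rank $\dim E_i$, so its local image is a submanifold $P_i$ of that dimension. The forms $G_i$ have no common kernel. Hence $(dh_1,\ldots,dh_\ell)$ is a local diffeomorphism from $H$ to $\prod P_i$. Its composition with addition is $d(h|_W)$, a local diffeomorphism to $\Sigma_U$. Finally $\pi x=x_0+\sum r_i\,dh_i(\nu)$ and $\pi\n=\sum dh_i(\nu)$, as required.
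\end{proof}

\begin{lem}\label{vanish}
Suppose that $\tQ_\n\le1$ along $N$. If $a\in E_i$, $b\in E_j$, $i\ne j$, and $c$ is orthogonal to $a$ and $b$, then $\varphi_{abc}=\psi_{abc}=0$.
\end{lem}

\begin{proof}
We may take $i<j$ and assume that $a,b$ belong to an orthonormal eigenbasis. We use descending induction on $j-i$.

A negative term in \eqref{main} can only come from $c\in E_k$ with $k<i$ or $k>j$. There are no such terms when $j-i=\ell-1$. In general they vanish by the induction hypothesis, applied to the pair $(c,b)$ or $(a,c)$ respectively. The remaining terms are nonnegative and $\M(a,b)\le0$, so all of them vanish. This gives $\varphi_{abc}=0$ for $c\ne a,b$, and $\psi_{abc}=0$ for $c\notin E_i\cup E_j$. For the remaining $c\neq a,b$, \eqref{third} gives $\psi_{abc}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The hypothesis of Lemma \ref{sum} is empty for $\ell\le2$. It follows from Lemma \ref{vanish} when $\tQ_\n\le1$. This proves the first assertion.

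If some $\Sigma_U$ contains a translation surface $P_1+P_2$, then $\pi^{-1}(P_1-P_2)$ has the principal curvatures $\pm1$ and is not standard. Conversely, let $N$ be isoparametric and not standard, so that $\ell\ge2$. If $n=3$, the first assertion provides a translation surface in the indicatrix.

Now assume $\tQ\le1$. Fix $p\in H$ in the domain of $\psi$, and nonzero vectors $a\in E_1(p)$ and $b\in E_2(p)$. Put $\Pi=\mathrm{span}(a,b)$. The leaves of $E_1$ are affine, so $a\in E_1$ along the line $p+ta$. Let $e$ be a section of $E_2$ along this line. By \eqref{conn} and Lemma \ref{vanish}, $G(\partial_ae,c)=0$ for every $c$ orthogonal to $E_2+\R a$. Hence the subspace $E_2+\R a$ is constant along the line. It contains $b$, so $E_2(p+ta)$ contains a vector $b(t)=b+\lambda(t)a$, with $\lambda$ smooth and $\lambda(0)=0$.

The lines $\tau\mapsto p+ta+\tau b(t)$ are tangent to $E_2$, and they fill a neighbourhood of $p$ in $p+\Pi$. Thus $E_2\cap\Pi\ne0$ on this neighbourhood. By symmetry, $E_1\cap\Pi\neq0$ near $p$ in $p+\Pi$ as well. So on the plane $p+\Pi$ the restricted Hessian of $\psi$ has the constant eigenvalues $r_1,r_2$ relative to that of $\varphi$.

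Apply the converse part of Lemma \ref{split} to $\mathrm{span}(p,a,b)$, and then Lemma \ref{sum}. This gives a translation surface in the indicatrix of a three-dimensional quotient.
\end{proof}

\section{\textbf{Stability of the classification}}

\begin{lem}\label{some}
For every Minkowski norm, $\tQ$ takes some value less than $1$.
\end{lem}

\begin{proof}
Fix a three-dimensional subspace $W\subset V^*$ and a nonzero $X\in W^*$, and let $\Pi=\ker X$. For $\xi\in\Pi\setminus\{0\}$ define
$$f(\xi)=\sup\{X(c)^2:\ c\in W,\ h_{cc}(\xi)=1\}.$$
Since $X(\xi)=0$, the function $f$ is finite and smooth. It is positive and $1$-homogeneous. Let $\xi$ minimize $f$ on the unit circle of a Euclidean norm on $\Pi$, and let $b\neq0$ be tangent to the circle at $\xi$. Then $f(\xi+tb)\ge|\xi+tb|f(\xi)$, so $f_{bb}(\xi)>0$.

Rescale $b$ and choose $a\in W$ so that $a,b$ are orthonormal for $D^2h(\xi)$. Rescale $X$ so that $X(a)=1$. For $\varphi(p_1,p_2)=h(\xi+p_1a+p_2b)$, the value $f(\xi+tb)$ is the $(1,1)$ entry of $(D^2\varphi(0,t))^{-1}$. Therefore
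$$0<f_{bb}(\xi)=-\varphi_{1122}+2\varphi_{112}^2+2\varphi_{122}^2=-\M_\xi(a,b).\qedhere$$
\end{proof}

\begin{lem}\label{approx}
Every Minkowski norm is a $C^3$-limit of norms without the Segre property. If $\tQ=1$ somewhere, it is a $C^4$-limit of such norms.
\end{lem}

\begin{proof}
Choose $\xi,a,b$ as in Section 2.2, with $\M_\xi(a,b)=0$ in the second case. Put $\varphi(p_1,p_2)=h(\xi+p_1a+p_2b)$. For constants $\alpha,\beta,\gamma,\delta$ and small $p$, let $u(p)$ be the value of
$$s\longmapsto p_1s+p_2(\alpha s^2+\beta s^3)-\tfrac12s^2+\gamma s^3+\delta s^4$$
at its critical point $s(p)$ near $0$. Then $\nabla u=(s,\alpha s^2+\beta s^3)$, so $D^2u$ has rank one. Expansion gives
$$u=\tfrac12p_1^2+\alpha p_1^2p_2+\gamma p_1^3+\beta p_1^3p_2+\delta p_1^4+\tfrac12(2\alpha p_1p_2+3\gamma p_1^2)^2+O(|p|^5).$$
Choose the constants so that $u$ and $\varphi$ have the same coefficients of $p_1^2p_2$, $p_1^3$, $p_1^3p_2$ and $p_1^4$. Then $u_{1122}(0)=8\alpha^2=2\varphi_{112}(0)^2$. Define $v$ in the same way with $p_1$ and $p_2$ interchanged. If $\varphi_0$ denotes the affine part of $\varphi$, then
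$$\Delta:=\varphi_0+u+v-\varphi=-\tfrac14\M_\xi(a,b)\,p_1^2p_2^2+O(|p|^5).$$

Extend $p_1,p_2$ to coordinates $p\in\R^{n-1}$ on a chart of $V^*$ centred at $\xi$. Let $\chi$ be a compactly supported cutoff function equal to $1$ near $0$. Add $\chi(p/\varepsilon)\Delta(p_1,p_2)$ to $h$. This perturbation is $O(\varepsilon)$ in $C^3$, and it is $O(\varepsilon)$ in $C^4$ if $\M_\xi(a,b)=0$.

Near $\xi$ in the plane $\xi+\mathrm{span}(a,b)$, the new dual norm has the positive definite Hessian $D^2u+D^2v$. Both summands have rank one. So $D^2(u-v)$ has the relative eigenvalues $\pm1$. By Lemma \ref{split}, the new norm has an isoparametric hypersurface with principal curvatures of both signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The function $\tQ$ is continuous on the space of triples $(y,\pm X,\pm Y)$, which is compact and connected. So (1) implies (2) by Lemma \ref{some}. Condition (2) is $C^4$-open by compactness, and hence implies (3) by Theorem \ref{A}. Lemma \ref{approx} shows that (3) implies (1), and proves the last assertion.
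\end{proof}

\section{\textbf{Examples}}

In this section we use the chart $\xi=(p,1)$, $p\in\R^{n-1}$, and write $s=|p|^2/2$.

\subsection{A norm on the threshold}
\begin{lem}\label{F0}
There is a Minkowski norm $F_0$ with $\tQ\le1$ whose dual satisfies $h_0(p,1)=1+|p|^2/2$ near $p=0$.
\end{lem}

\begin{proof}
The Euclidean dual norm is $\sqrt{1+2s}=1+s-s^2/2+O(|p|^6)$. Cutting off the remainder in a small ball is a $C^4$-small perturbation. It gives a dual norm $h_1$ with $\tQ<1$ that equals $1+s-s^2/2$ for $s\le s_0$, where $s_0>0$.

Take a smooth nondecreasing function $\theta$ with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$, which is convex on $[0,\frac12]$ and positive at $\frac12$. Then $\theta''\ge-\Lambda\theta$ for some $\Lambda>0$. Fix $\varepsilon>0$ with $4\Lambda\varepsilon^2\le1$. For small $\delta>0$ define
$$k(s)=\theta\big(1+\varepsilon\log(s/\delta)\big),\qquad \Phi''=-k,\qquad\Phi(0)=\Phi'(0)=1.$$
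Then $\Phi=1+s$ near $0$. For $s\ge\delta$ we have $\Phi=1+s-s^2/2+c_0+c_1s$ with $c_0,c_1=O(\delta)$. Let $\chi(s)$ be smooth, equal to $1$ for $s\le s_0/2$ and to $0$ for $s\ge s_0$. Put
$$h_0=h_1+\chi\cdot(\Phi-1-s+s^2/2).$$
Outside the cone over $\{s\le\delta\}$, the function $h_0$ agrees with $h_1+\chi\cdot(c_0+c_1s)$, which tends smoothly to $h_1$ as $\delta\to0$. So for small $\delta$ it is positive and strongly convex there, and $\M<0$.

On $\{s\le\delta\}$ we have $h_0=\varphi:=\Phi(s)>0$ and
$$D^2\varphi=\Phi'I-k\,p\otimes p\ge(1-3\delta)I.$$
It remains to show that $\varphi_{aabb}\le0$ there whenever $\varphi_{ab}=0$. This is clear near $p=0$, so let $s>0$. Take $a,b$ of Euclidean length one, and put $\sigma=\langle p,a\rangle$ and $\tau=\langle p,b\rangle$. The equation $\varphi_{ab}=0$ reads $\Phi'\langle a,b\rangle=k\sigma\tau$, so $\sigma\tau\langle a,b\rangle\ge0$. From $\sigma^2,\tau^2\le2s$ we get $\sigma^2+\tau^2\ge\sigma^2\tau^2/s$. Since $k,k'\ge0$,
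\begin{align*}
-\varphi_{aabb}&=k''\sigma^2\tau^2+k'\big(\sigma^2+\tau^2+4\sigma\tau\langle a,b\rangle\big)+k\big(1+2\langle a,b\rangle^2\big)\\
&\ge(k''+k'/s)\sigma^2\tau^2+k\\
&=\varepsilon^2\theta''\,\frac{\sigma^2\tau^2}{s^2}+\theta\ \ge\ (1-4\Lambda\varepsilon^2)\theta\ \ge\ 0 .
\end{align*}
Hence $\M\le0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Near $p=0$ we have $\M=0$, so $\max\tQ=1$. Let $k_1,\ldots,k_m$ be the nonzero numbers in the given list. If $m=0$, take a hyperplane. Otherwise apply Lemma \ref{split} to
\begin{equation}\label{W}
W=\{\xi_{m+1}=\cdots=\xi_{n-1}=0\}
\end{equation}
and $\psi=-\sum_{a\le m}p_a^2/(2k_a)$.
\end{proof}

\subsection{Projections of isoparametric hypersurfaces in spheres}
\begin{proof}[Proof of Theorem \ref{D}(2)]
Let $z$ be the position vector of $Z$ and let $\eta$ be its unit normal in the sphere. Write $d\eta=-dz\circ A_0$, and let $\lambda_1,\ldots,\lambda_g$ be the distinct eigenvalues of $A_0$. Choose $t$ so that the numbers $r_i=\cos t-\lambda_i\sin t$ are distinct and nonzero.

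Fix $q\in Z$. Let $y$ and $x$ be the orthogonal projections of $z$ and of $z\cos t+\eta\sin t$ to $\eta(q)^\perp=\R^{m+1}$. Near $q$ they are hypersurfaces, and
\begin{equation}\label{par}
dx=dy\circ(\cos t\,I-\sin t\,A_0).
\end{equation}
Choose orthonormal coordinates in which $z(q)$ is the last basis vector, and denote the first $m$ coordinates by a prime. Then $y$ is a graph $y^{m+1}=1-|y'|^2/2+O(|y'|^3)$. Its conormal has the form $\xi=(p',1)$ with $p'=y'+O(|y'|^2)$, so $p'$ is a local coordinate on $Z$.

Set $\varphi(p')=\xi(y)$ and $\psi(p')=\xi(x)$. Since $\xi(dy)=\xi(dx)=0$, we have $\nabla\varphi=y'$ and $\nabla\psi=x'$. In particular $\varphi=1+|p'|^2/2+O(|p'|^3)$. By \eqref{par}, the eigenvalues of $D^2\psi$ relative to $D^2\varphi$ are the $r_i$, and the eigendistributions are the principal distributions $E_i$ of $Z$.

The rescaled functions
$$\varphi_\delta(p')=1+\delta^{-2}\big(\varphi(\delta p')-1\big),\qquad\psi_\delta(p')=\delta^{-2}\psi(\delta p')$$
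have the same relative eigenvalues. As $\delta\to0$, $\varphi_\delta\to1+|p'|^2/2$ smoothly on bounded sets. Let $\chi(p)$ be a cutoff function equal to $1$ near $0$ and supported where $h_0=1+|p|^2/2$. Then
$$h_\delta=h_0+\chi(p)\big(\varphi_\delta(p')-1-|p'|^2/2\big)$$
tends smoothly to $h_0$. It equals $\varphi_\delta$ near $p=0$ in the chart of the subspace \eqref{W}. By Lemma \ref{split}, $\psi_\delta$ defines an isoparametric hypersurface for the norm dual to $h_\delta$, with radii $r_i$. It is the cylinder over a piece of $(\delta^{-1}x',\delta^{-2}x^{m+1})$.

Suppose that this hypersurface is of translation type. Then the $E_i$ are tangent to the factors of a local product, so every $E_i\oplus E_j$ is integrable on an open subset of $Z$. Take sections $X,Y,T$ of three different distributions $E_i,E_j,E_k$. The Codazzi equation of $Z$ gives
$$\langle(\nabla_XA_0)Y,T\rangle=(\lambda_j-\lambda_k)\langle\nabla_XY,T\rangle=(\lambda_i-\lambda_k)\langle\nabla_YX,T\rangle .$$
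Integrability says that $\langle\nabla_XY,T\rangle=\langle\nabla_YX,T\rangle$, so all three expressions vanish. The totally symmetric tensor $\nabla A_0$ also vanishes when two arguments lie in the same $E_i$, because $\lambda_i$ is constant. Hence $\nabla A_0=0$ and the $E_i$ are parallel. The Gauss equation now gives $1+\lambda_i\lambda_j=0$ for all $i\ne j$, which is impossible if $g\ge3$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CF} L. Caffarelli and A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985), 431--456.
\bibitem{Ca} E. Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. 45 (1939), 335--367.
\bibitem{CR} T. E. Cecil and P. J. Ryan, \emph{Geometry of Hypersurfaces}, Springer, 2015.
\bibitem{CH} Y. Chen and Q. He, \emph{Isoparametric functions on Finsler space forms}, arXiv:2212.07625.
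\bibitem{GM} J. Ge and H. Ma, \emph{Anisotropic isoparametric hypersurfaces in Euclidean spaces}, arXiv:1008.1926.
\bibitem{HCYR} Q. He, Y. Chen, S. Yin and T. Ren, \emph{Isoparametric hypersurfaces in Finsler space forms}, arXiv:1709.02892.
\bibitem{HDY} Q. He, P. Dong and S. Yin, \emph{Isoparametric hypersurfaces in Randers space forms}, arXiv:1903.00330.
\bibitem{HYS} Q. He, S. Yin and Y. Shen, \emph{Isoparametric hypersurfaces in Minkowski spaces}, arXiv:1507.04219.
\bibitem{MTW} X.-N. Ma, N. S. Trudinger and X.-J. Wang, \emph{Regularity of potential functions of the optimal transportation problem}, Arch. Ration. Mech. Anal. 177 (2005), 151--183.
\bibitem{Se} B. Segre, \emph{Famiglie di ipersuperficie isoparametriche negli spazi euclidei ad un qualunque numero di dimensioni}, Atti Accad. Naz. Lincei Rend. 27 (1938), 203--207.
\end{thebibliography}
\end{document}
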